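\documentclass{PoS}
\usepackage{amsmath,amssymb}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent{\em Proof.} }{\hfill$\Box$\medskip}

\title{Complete Target Spaces of Off-Shell $(4,q)$ Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Complete Target Spaces of Off-Shell $(4,q)$ Sigma Models}

\abstract{The off-shell $(4,1)$ multiplet describes strong hyperk\"ahler geometry with torsion in which the three complex structures are simultaneously constant. We classify all complete target spaces of this kind, in every dimension and without assumptions on symmetry, topology or asymptotics. The universal cover is the complement of a union of quaternionic hyperplanes in $\bH^n$, and the metric is a superposition of five-branes with respect to a positive measure. We determine exactly which measures occur. Quantised flux selects the locally finite arrangements with integer charges, and every compact target is covered by a product of flat space and copies of $\bR\times S^3$.}

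\begin{document}

\section{Introduction}

A two dimensional sigma model has $(4,1)$ supersymmetry when its target space ${\cal T}$ is hyperk\"ahler with closed torsion (strong HKT). An off-shell multiplet for such models was constructed by Hull and Lindstr\"om \cite{HL1}, \cite{HL2} and is reviewed in \cite{Uses}. It realises the geometries whose three complex structures are constant in a common atlas. The construction is local: a projective superspace Lagrangian with free functions produces a metric and a torsion on a coordinate patch. Which of these extend to complete manifolds is not determined there.

Historically these geometries first appeared with the $(4,4)$ twisted multiplet \cite{GHR}, and their role in off-shell closure was explained in \cite{HP}. The basic complete example is the five-brane \cite{CHS}. Superpositions of five-branes were considered in \cite{GGPT}, \cite{GPS} and, along arbitrary quaternionic hyperplanes, by Papadopoulos and Teschendorff \cite{PT}. Completeness for hyperplanes in general position is noted in \cite{Pap}. These works give examples. For compact targets, classifications are known in four dimensions \cite{Boyer} and under the assumption of parallel torsion \cite{BFGV}.

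Here we prove that {\em every} complete target of the multiplet is covered by a superposition of five-branes, provided that sums are replaced by integrals, and we give a necessary and sufficient condition for a superposition to be complete. To our knowledge neither statement was known.

The closest earlier theorem concerns a different geometry. It is Bielawski's classification of complete toric hyperk\"ahler manifolds \cite{Biel}, extended to infinite topological type by Dancer and Swann \cite{DS}. From it we borrow the idea of applying the Liouville theorem of Schoen and Yau to low dimensional slices. In the toric case the sources are discrete. In ours they need not be, and the main work is to show that even a diffuse source is made of hyperplanes. Our completeness condition is the divergence of a Wolff potential. Criteria of this type are known for conformal metrics of constant scalar curvature \cite{Lab}, \cite{Kar}.

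The theorem is stated in sec.~2 and illustrated in sec.~3. Its proof occupies secs.~4 and 5, and sec.~6 contains applications.

\section{Definition}

Scalars act on $\bH^n$ from the right, $(e_0,e_1,e_2,e_3)=(1,i,j,k)$, and $\langle v,w\rangle=\mathrm{Re}\,v^\dagger w$. Lines, hyperplanes and affine maps are always quaternionic. A real quadratic form $g(v)=g(v,v)$ is {\em hermitean} if $g(vc)=|c|^2g(v)$ for $c\in\bH$.

An {\em off-shell target} is a connected manifold ${\cal T}$ with an atlas in $\bH^n$ in which the complex structures are $J^{(A)}v=-ve_A$, $A=1,2,3$, together with a hermitean Riemannian metric $g$ such that
\begin{equation}\label{hkt}
H:=d^{(1)}\omega^{(1)}=d^{(2)}\omega^{(2)}=d^{(3)}\omega^{(3)}~,\qquad dH=0~.
\end{equation}
Here $\omega^{(A)}$ is the two-form, and $d^{(A)}$ the operator $i(\bar\pa-\pa)$, belonging to $J^{(A)}$. These are the conditions for $(4,1)$ supersymmetry of the off-shell multiplet \cite{HL1}. Equivalently, ${\cal T}$ is strong HKT with flat Obata connection. The transition functions are affine \cite{Som}, so the universal cover has a developing map $\Phi:\tilde{\cal T}\to\bH^n$, which is a local diffeomorphism. For $n=1$ we have $g=h|dq|^2$ and $H=\pm\star dh$ with the flat Hodge star, so that (\ref{hkt}) says that $h$ is harmonic.

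Let ${\cal G}$ be the manifold of hyperplanes in $\bH^n$. Each $\Pi\in{\cal G}$ is the zero set of a function $\tau_\Pi=\sum a_iq^i-c$, unique up to a left factor. If $N_\Pi$ is the orthogonal projection onto the normal of $\Pi$ and $d(q,\Pi)$ is the Euclidean distance, then
\[
\frac{|d\tau_\Pi(w)|^2}{|\tau_\Pi(q)|^2}=\frac{|N_\Pi w|^2}{d(q,\Pi)^2}~.
\]
Given a constant hermitean form $g_0\ge0$ and a positive Radon measure $\mu$ on ${\cal G}$, put
\begin{equation}\label{metric}
E=\bigcup_{\Pi\in\supp\mu}\Pi~,\qquad \Omega=\bH^n\setminus E~,\qquad
g=g_0+\int_{\cal G}\frac{|d\tau_\Pi|^2}{|\tau_\Pi|^2}\,d\mu(\Pi)~.
\end{equation}
The hyperplanes meeting a compact set form a compact subset of ${\cal G}$, so $E$ is closed. Write $\mu(p,r)=\mu\{\Pi: d(p,\Pi)<r\}$. We call $(g_0,\mu)$ {\em admissible} if
\begin{itemize}
\item[(i)] $\int (1+d(0,\Pi))^{-2}d\mu<\infty$;
\item[(ii)] no nonzero vector is null for $g_0$ and parallel to all $\Pi\in\supp\mu$;
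\item[(iii)] $\int_0^1\mu(p,r)^{1/2}\,dr/r=\infty$ for every $p\in E$.
\end{itemize}

\begin{theorem}\label{main}
For every admissible pair, $(\Omega,g)$ is a complete and simply connected off-shell target. Conversely, if ${\cal T}$ is a complete off-shell target, then $\Phi$ is an isomorphism of $\tilde{\cal T}$ onto the space $(\Omega,g)$ of an admissible pair. The pair is determined by $g$ and $\Phi$.
\end{theorem}

The complete targets are therefore exactly the quotients of these spaces by groups of affine symmetries of $(g_0,\mu)$ that act freely and properly discontinuously.

\section{Examples}

The following cases show the range of the theorem.
\bigskip

$\bullet$ Flat space: $\mu=0$, $g_0>0$.
\bigskip

$\bullet$ The five-brane \cite{CHS}: $n=1$, $g=(h_0+k/|q|^2)|dq|^2$. For $h_0=0$ this is $\bR\times S^3$. The flux through the sphere is $\pm4\pi^2k$.
\bigskip

$\bullet$ Arrangements: $\mu=\sum k_j\delta_{\Pi_j}$, with $k_j>0$ and $\{\Pi_j\}$ locally finite.
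\bigskip

These are the metrics of \cite{PT}. Condition (iii) is automatic, so they are complete whenever the sum converges and is nondegenerate, however the hyperplanes intersect.
\bigskip

$\bullet$ Cantor sets of branes: $g_0>0$, and $\mu$ is supported on a Cantor set in ${\cal G}$ whose $l$-th stage has $2^l$ pieces, each of mass $2^{-l}$ and diameter at most $e^{-2^l}$.
\bigskip

For $p\in E$ we have $\mu(p,r)\ge2^{-l}$ when $r>Ce^{-2^l}$. Since $\sum 2^{-l/2}2^{l}$ diverges, (iii) holds. Thus there are complete targets in which no single hyperplane carries any charge.
\bigskip

$\bullet$ A uniform ring of parallel branes: $\mu(p,r)\sim r$, so (iii) fails and the metric is incomplete.

\section{Supersymmetry}

We first put (\ref{hkt}) in a convenient form. For constant vectors $v,w$ define
\[
\Delta_v=\sum_{\alpha=0}^3\pa_{ve_\alpha}^2~,\qquad
\langle (Qf)v,w\rangle=\sum_{\alpha=0}^3\pa_{ve_\alpha}\pa_{we_\alpha}f~.
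\]
Then $\Delta_v$ is the Laplacian along the lines parallel to $v$, and the quaternionic Hessian $Qf$ is a symmetric $\bH$-linear operator. With $\epsilon_1,\dots,\epsilon_n$ the standard basis, $\Delta=\sum_a\Delta_{\epsilon_a}$ is the flat Laplacian.

Identities between these operators can be checked on symbols. Replace $\pa_v$ by $\langle\xi,v\rangle$ and put $a=\xi^\dagger v$, $b=\xi^\dagger w$. Then $\Delta_v$ becomes $|a|^2$, $\langle Qv,w\rangle$ becomes $\langle a,b\rangle$, and $Q$ becomes $\xi\xi^\dagger$. From $\xi\xi^\dagger\xi=\xi|\xi|^2$ we get, for every distribution $f$,
\begin{equation}\label{div}
\mathrm{div}\,(\Delta f\cdot 1-Qf)=0~.
\end{equation}

\begin{lemma}\label{local}
In an affine chart of an off-shell target, for all constant $v,w$,
\begin{equation}\label{first}
\sum_\alpha\pa_{ve_\alpha}g(ve_\alpha,w)=\pa_w g(v)~,
\end{equation}
and $\Delta_vg(w)=0$.
\end{lemma}

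\begin{pf}
An HKT metric with constant complex structures is locally of the form $g(v)=\Delta_vK$ for a function $K$ \cite{MS}, \cite{BS}. So (\ref{first}) is the identity $\sum_\alpha\langle1,ae_\alpha\rangle\langle ae_\alpha,b\rangle=|a|^2\langle1,b\rangle$.

Equations (\ref{hkt}) restrict to every line, so the case $n=1$ gives $\Delta_v^2K=0$ for all $v$. Replace $v$ by $v+wc$. The part of $|a+bc|^4$ that is quadratic in $c$ is $2|a|^2|b|^2|c|^2+4\langle a,bc\rangle^2$. Its sum over $c=e_0,\dots,e_3$ is $12|a|^2|b|^2$. Hence $\Delta_v\Delta_wK=0$.
\end{pf}

Replace $w$ by $we_\beta$ in (\ref{first}), apply $\pa_{we_\beta}$ and sum over $\beta$. The left side becomes symmetric in $v$ and $w$. So any hermitean distributional solution of (\ref{first}) satisfies
\begin{equation}\label{sym}
\Delta_vg(w)=\Delta_wg(v)~.
\end{equation}

\section{Complete sigma model geometry}

In secs.~\ref{s:dev}--\ref{s:met}, ${\cal T}$ is a complete off-shell target. We use standard facts about superharmonic functions \cite{AG}. In particular, a closed polar set (a set of zero Newtonian capacity) has measure zero and does not disconnect, and a positive harmonic function extends across it as a superharmonic function. Traces are real, $|N|^2=\tr N^2$, and $m=4n-4$.

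\subsection{The developing map}\label{s:dev}

We need the Liouville theorem of Schoen and Yau \cite{SY}, whose proof was completed in \cite{LUY} and \cite{CL}: {\em a conformal map from a complete connected manifold of dimension $d\ge3$ and nonnegative scalar curvature to $S^d$ is injective, and the boundary of its image has zero Newtonian capacity.}

\begin{lemma}\label{inj}
$\Phi$ is injective. If $\Omega$ is its image and $E=\bH^n\setminus\Omega$, then every line that meets $\Omega$ meets $E$ in a polar set.
\end{lemma}

\begin{pf}
Call a connected component of the preimage of a line a {\em leaf}. A leaf is a closed submanifold, so its induced metric $h|dc|^2$ is complete. Since $h$ is harmonic, the scalar curvature is $\frac32h^{-3}|\nabla h|^2\ge0$. By the Liouville theorem, $\Phi$ maps each leaf bijectively onto the complement of a closed polar set in its line.

Let $X=\{(p,p'):\Phi(p)\ne\Phi(p')\}\subset\tilde{\cal T}\times\tilde{\cal T}$. It is connected, being the complement of a closed submanifold of codimension $4n$. Let $R\subset X$ be the nonempty set of pairs that lie on a common leaf. If $\gamma$ is a compact path in a leaf and $A$ is an affine map close to the identity, then $A\Phi\gamma$ lifts to a path close to $\gamma$, again contained in a leaf. Such maps move two distinct points to any two nearby points, so $R$ is open.

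To see that $R$ is closed in $X$, let $(p_l,p_l')\in R$ tend to $(p,p')\in X$. Choose affine maps $A_l\to1$ that take $\Phi(p),\Phi(p')$ to $\Phi(p_l),\Phi(p_l')$. The leaves through $p$ and $p'$ over the line joining $\Phi(p)$ and $\Phi(p')$ have dense open images. They therefore contain points $z$ and $z'$ with $\Phi(z)=\Phi(z')$. Moving paths from $p$ to $z$ and from $p'$ to $z'$ by $A_l$ gives points $z_l\to z$ and $z_l'\to z'$. These lie in the common leaf of $p_l,p_l'$ and have the same image, so $z_l=z_l'$. Hence $z=z'$ and $(p,p')\in R$.

Thus $R=X$. If $\Phi(p)=\Phi(p')$, choose $p''$ with a different image. Both $p$ and $p'$ lie on the leaf through $p''$ over the line joining the two images, so $p=p'$.
\end{pf}

From now on we identify $\tilde{\cal T}$ with $\Omega$. That $E$ has the form (\ref{metric}) remains to be shown.

\subsection{The sources}

By Lemmas \ref{local} and \ref{inj}, $g(w)$ extends to a nonnegative superharmonic function on each line that meets $\Omega$. Given $p\in\bH^n$, choose $p_0\in\Omega\setminus\{p\}$ and consider the lines parallel to $p-p_0$ that pass close to $p_0$. They fill a neighbourhood of $p$. The mean value inequality on these lines, with centres near $p_0$, and Fubini's theorem show that near $p$ the set $E$ has measure zero and $g(w)$ is integrable.

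For any $v\neq0$, almost every line parallel to $v$ now meets $\Omega$. So $\Delta_vg(w)\le0$ in the sense of distributions on $\bH^n$. In particular $g(w)$ is superharmonic, and its first derivatives are locally integrable. As $E$ has measure zero, (\ref{first}) holds distributionally on all of $\bH^n$, and so does (\ref{sym}). Put
\[
u=\sum_ag(\epsilon_a)~,\qquad \sigma=-\Delta u~.
\]
The positive measures $-\Delta_vg(w)$ are supported in $E$ and bounded by $|v|^2|w|^2\sigma$. We may therefore write
\begin{equation}\label{t}
-\Delta_vg(w)=t_q(v,w)\,\sigma~.
\end{equation}
For $\sigma$-almost every $q$, the density $t_q$ is nonnegative, hermitean in each argument and, by (\ref{sym}), symmetric. Define $\bH$-linear symmetric operators $N_q$ and $P_q$ by
\[
\langle N_qv,v\rangle=\sum_at_q(v,\epsilon_a)~,\qquad P_q=1-N_q~.
\]
Then $0\le N\le1$, $\tr N=4$, $\tr P=m$ and $-Qu=N\sigma$. Equation (\ref{div}) for $f=u$ is the conservation law
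\begin{equation}\label{cons}
\int P\nabla\psi\,d\sigma=0~,\qquad \psi\in C_c^\infty(\bH^n)~.
\end{equation}
Equivalently, $\int\tr(P\,DY)\,d\sigma=0$ for all smooth compactly supported vector fields $Y$.

Let $\theta(p,r)=r^{-m}\sigma(B(p,r))$. The usual monotonicity argument applies. Take $Y=\phi(s)(q-p)$, with $s=|q-p|/r$ and $\phi$ a nonincreasing cutoff. Since $P\le1$, we find $\int(m\phi+s\phi')d\sigma\le0$, so $\theta(p,r)$ is nondecreasing in $r$.

The mean $M(p,r)$ of $u$ over the sphere $\pa B(p,r)$ is, by Gauss' law,
\begin{equation}\label{mean}
M(p,r)=M(p,1)+\frac1{|S^{4n-1}|}\int_r^1\theta(p,s)\frac{ds}{s^3}~.
\end{equation}
Hence $M(p,r)\le Cr^{-2}$ for $r\le1$, locally uniformly in $p$. Completeness gives a bound in the other direction.

\begin{lemma}\label{wolff}
For every $p\in E$ we have $\sum_j\theta(p,2^{-j})^{1/2}=\infty$. In particular $E=\supp\sigma$, and there are arbitrarily small radii $r=2^{-j}$ with
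\begin{equation}\label{good}
\sigma(B(p,r))\ge r^{m+1/2}~.
\end{equation}
\end{lemma}

\begin{pf}
Put $\theta_j=\theta(p,2^{-j})$. By (\ref{mean}), $M(p,r)\le C+C\sum_{i\le j}4^i\theta_i$ for $2^{-j-1}\le r\le2^{-j}$. Thus
\[
\int_0^1M(p,r)^{1/2}dr\le C+C\sum_j2^{-j}\sum_{i\le j}2^i\theta_i^{1/2}\le C+2C\sum_i\theta_i^{1/2}~.
\]
Suppose that this is finite. Then for almost every unit vector $\xi$ we have $\int_0^1u(p+r\xi)^{1/2}dr<\infty$, and the segment contains points of $\Omega$. Start at such a point and move towards $p$ until $E$ is first reached. Since $g(\xi)\le u$, this curve has finite length. It leaves every compact subset of $\Omega$, contradicting completeness.

If (\ref{good}) failed for all large $j$, then $\theta_j<2^{-j/2}$ and the series would converge.
\end{pf}

\subsection{The sources are flat}

The next estimate says that $N$ varies little on average. It is an inequality of Chern--Levine--Nirenberg type; see \cite{Al} for the quaternionic theory. Note that $\tr(P_qN_{q'})\ge0$, since both operators are nonnegative.

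\begin{lemma}\label{inter}
For compact $S\subset\bH^n$ and $r\le1/2$,
\[
\iint_{q\in S,\ |q-q'|<r}\tr(P_qN_{q'})\,d\sigma(q)\,d\sigma(q')\le C_S\,r^{m+2}~.
\]
\end{lemma}

\begin{pf}
Let $\rho\ge0$ be a smooth function supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Put $\rho_r(q)=\rho(q/r)$ and $u_r=u*\rho_r$. The bound on $M$ gives $u_r\le Cr^{4n-2}=Cr^{m+2}$ on compact sets.

Let $\chi\ge0$ be a test function equal to $1$ on $S$. We have $(N\sigma)*\rho_r=-Qu_r$, and $\tr(P\,Qf)=4\,\tr(P\,D^2f)$ because $P$ is $\bH$-linear. Using (\ref{cons}) with $Y=\chi\nabla u_r-u_r\nabla\chi$, we obtain
\begin{align*}
\iint\chi(q)\rho_r(q-q')\,\tr(P_qN_{q'})\,d\sigma\,d\sigma
&=-4\int\chi\,\tr(P\,D^2u_r)\,d\sigma\\
&=-4\int u_r\,\tr(P\,D^2\chi)\,d\sigma\le Cr^{m+2}~.
\end{align*}
\end{pf}

We combine this with (\ref{good}) through a partition of unity on balls of different sizes, in the manner of Harvey and Polking \cite{HaPo}.

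\begin{lemma}\label{cover}
Let $S\subset E$ be compact and $0<\delta\le1/20$. There are finitely many balls $B_i=B(p_i,5r_i)$ with $r_i\le\delta$, functions $\psi_i\in C_c^\infty(B_i)$ and constant operators $0\le N_i\le1$ such that
\[
0\le\psi_i\le1~,\qquad|\nabla\psi_i|\le2/r_i~,\qquad\sum_i\psi_i=1\ \text{near }S~,
\]
and
\begin{equation}\label{excess}
\sum_i\frac{{\cal E}_i}{r_i}\le C_S\,\delta^{1/2}~,\qquad
{\cal E}_i:=\int_{B_i}\left(\tr(PN)+|N-N_i|^2\right)d\sigma~.
\end{equation}
\end{lemma}

\begin{pf}
Cover $S$ by finitely many balls that are centred in $S$, have dyadic radii at most $\delta$ and satisfy (\ref{good}). By Vitali's lemma there are disjoint balls $B(p_i,r_i)$ among them whose triples cover $S$. Order them so that $r_1\ge r_2\ge\dots$.

Let $\phi_i\in[0,1]$ equal $1$ on $B(p_i,3r_i)$, vanish outside $B(p_i,4r_i)$ and have Lipschitz constant $1/r_i$. The differences $\max(\phi_1,\dots,\phi_i)-\max(\phi_1,\dots,\phi_{i-1})$ have Lipschitz constant at most $2/r_i$. Their convolutions with one sufficiently narrow mollifier are the $\psi_i$.

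Let $N_i$ be the $\sigma$-average of $N$ over $B_i$. Since $\tr(PN)=4-|N|^2$,
\[
{\cal E}_i=\sigma(B_i)\left(4-|N_i|^2\right)=\frac1{\sigma(B_i)}\iint_{B_i\times B_i}\tr(P_qN_{q'})\,d\sigma\,d\sigma~.
\]
The balls $B_i$ with a given $r_i=r$ have bounded overlap. By (\ref{good}) and Lemma \ref{inter}, applied to a fixed neighbourhood of $S$, their total contribution to (\ref{excess}) is at most
\[
C\,r^{-1}\,r^{-m-1/2}\,r^{m+2}=Cr^{1/2}~.
\]
Sum over dyadic $r\le\delta$.
\end{pf}

Letting $\delta\to0$ gives $\tr(PN)=0$ almost everywhere. So $N_q$ is the orthogonal projection onto a quaternionic line through the origin. Now $0\le t(v,w)\le|w|^2\langle Nv,v\rangle$, so the hermitean form $t(\cdot,w)$ vanishes on the hyperplane $\ker N$. It is therefore a multiple of $|Nv|^2$. Taking the trace in $v$ and using the symmetry of $t$ fixes the multiple:
\begin{equation}\label{rank}
t(v,w)=|Nv|^2|Nw|^2~,\qquad -\Delta g(w)=|Nw|^2\sigma~.
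\end{equation}
Equation (\ref{div}) for $f=g(w)$ now says that (\ref{cons}) still holds when $\sigma$ is replaced by $\langle Nw,w\rangle\sigma$. Consequently
\begin{equation}\label{affine}
\int{\cal A}(N)\,P\nabla\psi\,d\sigma=0
\end{equation}
for every real affine function ${\cal A}$ of $N$. The key step is to pass to nonlinear functions.

\begin{lemma}\label{nonlin}
$\int F(N)\,P\nabla\psi\,d\sigma=0$ for every smooth function $F$ and every test function $\psi$.
\end{lemma}

\begin{pf}
Apply Lemma \ref{cover} to $S=E\cap\supp\psi$. Then $\psi=\sum\psi_i\psi$ near $E$. Let ${\cal A}_i$ be the first order Taylor polynomial of $F$ at $N_i$. By (\ref{affine}),
\[
\int F(N)P\nabla\psi\,d\sigma=\sum_i\int\left(F(N)-{\cal A}_i(N)\right)P\nabla(\psi_i\psi)\,d\sigma~.
\]
The right side is bounded by $C\sum_i{\cal E}_i/r_i\le C\delta^{1/2}$, and $\delta$ is arbitrary.
\end{pf}

In the language of \cite{Hut}, the sources form a varifold with vanishing second fundamental form.

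\subsection{The metric}\label{s:met}

Let $\hat\sigma$ be the image of $\sigma$ under $q\mapsto(q,N_q)\in\bH^n\times\bH P^{n-1}$. This product is a vector bundle of rank $m$ over ${\cal G}$, in which $(q,N)$ lies over the hyperplane $q+\ker N$. Products $\psi(q)F(N)$ span a dense set of test functions. So Lemma \ref{nonlin} says that $\hat\sigma$ is annihilated by all vector fields $(F(N)Pz,0)$, with $z\in\bH^n$ constant.

Trivialise the bundle locally by an orthonormal frame of $\ker N$. The generators of the translations along the fibres are sums of these vector fields. Hence $\hat\sigma$ is locally the product of Lebesgue measure on the fibre and a measure on the base. With $\vol_\Pi$ the Euclidean volume measure on $\Pi$, there is thus a positive Radon measure $\mu$ on ${\cal G}$ such that
\begin{equation}\label{lam}
\hat\sigma=4\pi^2\int\vol_\Pi\otimes\delta_{N_\Pi}\,d\mu(\Pi)~,\qquad\sigma=4\pi^2\int\vol_\Pi\,d\mu(\Pi)~.
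\end{equation}
In particular $E=\supp\sigma$ is the union of the hyperplanes in $\supp\mu$.

By the Riesz decomposition theorem, a nonnegative superharmonic function on $\bR^{4n}$ is a nonnegative constant plus the Newtonian potential of its source. The potential of $4\pi^2\vol_\Pi$ is $d(q,\Pi)^{-2}$. So (\ref{rank}) and (\ref{lam}) give
\[
g(w)=g_0(w)+\int\frac{|N_\Pi w|^2}{d(q,\Pi)^2}\,d\mu(\Pi)
\]
on $\Omega$, which is (\ref{metric}). Conditions (i) and (ii) hold because $g$ is finite and positive definite. From (\ref{lam}),
\begin{equation}\label{compare}
C^{-1}\mu(p,r/2)\le\theta(p,r)\le C\mu(p,r)~,
\end{equation}
so (iii) follows from Lemma \ref{wolff}.

For uniqueness, suppose that $(g_0',\mu')$ gives the same metric, and form $\hat\sigma'$ from $\mu'$ as in (\ref{lam}). Computing $-\Delta g(w)$ shows that $\hat\sigma'$ projects to $\sigma$, and that the conditional mean of $N_\Pi$ at $q$ is $N_q$. Since $|N_\Pi|=|N_q|$, the conditional variance vanishes. So $\hat\sigma'=\hat\sigma$, whence $\mu'=\mu$ and $g_0'=g_0$. This proves the converse part of Theorem \ref{main}.

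\subsection{Completeness}\label{s:comp}

Now let $(g_0,\mu)$ be any admissible pair. By (i), the integral (\ref{metric}) converges with all derivatives, locally uniformly on $\Omega$. By (ii) it defines a Riemannian metric. Equations (\ref{hkt}) are linear in $g$, and they hold for each $|d\tau|^2/|\tau|^2$, which is the pullback of $\bR\times S^3$ by a triholomorphic map \cite{PT}. So they hold for $g$.

Define $\sigma$ by (\ref{lam}). By (iii) and (\ref{compare}), every point of $E$ satisfies (\ref{good}) for arbitrarily small $r$. The disjoint balls chosen in the proof of Lemma \ref{cover} then have $\sum r_i^{m+1/2}\le C_S$. Thus the Hausdorff dimension of $E$ obeys
\begin{equation}\label{dim}
\dim E\le4n-7/2~.
\end{equation}
Almost every translate of a smooth arc or disc therefore misses $E$, and $\Omega$ is nonempty, connected and simply connected.

For completeness we must exclude curves that approach different hyperplanes at many different rates. The following lemma shows that finitely many ``clocks'' suffice to record the progress towards all of them.

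\begin{lemma}\label{clocks}
Let $\|\cdot\|_t$, $0\le t\le1$, be a continuous nondecreasing family of norms on $\bR^D$. For $x\ne0$ put $\delta_x([s,t])=\log(\|x\|_t/\|x\|_s)$. There are partitions ${\cal P}_1,\dots,{\cal P}_D$ of $[0,1]$ into finitely many intervals such that, for all $x\ne0$,
\[
\delta_x([0,1])\le C\Big(1+\sum_{i=1}^D\#\{I\in{\cal P}_i:\delta_x(I)\ge1\}\Big)~.
\]
The constant $C$ depends only on $D$.
\end{lemma}

\begin{pf}
Put
\[
\kappa_i(I)=\min_{\mathrm{codim}\,W=i-1}\ \max_{0\ne y\in W}\delta_y(I)~,\qquad a_i=1+3(D-i)~.
\]
Each $\kappa_i$ is continuous in the endpoints of $I$ and monotone under inclusion. Also $\kappa_D\le\delta_x\le\kappa_1$. Construct ${\cal P}_i$ from left to right out of intervals with $\kappa_i=a_i$, which we call {\em full}, and a last interval with $\kappa_i\le a_i$. The partition is finite by uniform continuity. An interval that contains no full member of ${\cal P}_i$ is a union of at most two intervals with $\kappa_i\le a_i$.

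Fix $x$ and write $\delta=\delta_x$. Call an interval $I_0$ {\em quiet} if it contains no member of any ${\cal P}_i$ with $\delta\ge1$. We claim that, with constants $C_i$ depending only on $D$,
\begin{equation}\label{claim}
I\subset I_0\ \text{with }I_0\text{ quiet},\quad\kappa_i(I)\le a_i\qquad\Longrightarrow\qquad\delta(I)\le C_i~.
\end{equation}
For $i=1$ take $C_1=a_1$.

Assume (\ref{claim}) for $i$, and let $I=[s,s']\subset I_0$ have $\kappa_{i+1}(I)\le a:=a_{i+1}$. We may suppose that $\delta(I)>a+1$. Choose $t\in I$ with $\delta([s,t])=a+1$. There is a subspace $W$ of codimension $i$ on which $\|w\|_{s'}\le e^a\|w\|_s$, and $x\notin W$.

Let $I'=[t_1,t_2]\subset[t,s']$ and $y=w+cx$, with $w\in W$ and $c\in\bR$. Put $\alpha=\|w\|_s$ and $\beta=|c|\,\|x\|_{t_1}$. Then
\[
\|y\|_{t_1}\ge\|y\|_s\ge\alpha-e^{-a-1}\beta~,\qquad\|y\|_{t_1}\ge\beta-e^a\alpha~.
\]
These inequalities imply $\beta\le4e^a\|y\|_{t_1}$ and $\alpha\le3\|y\|_{t_1}$. Therefore
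\[
\|y\|_{t_2}\le e^a\alpha+e^{\delta(I')}\beta\le7e^{a+\delta(I')}\|y\|_{t_1}~.
\]
As $W\oplus\bR x$ has codimension $i-1$, we conclude that $\kappa_i(I')\le\delta(I')+a+2$. If $I'$ were a full member of ${\cal P}_i$, quietness would give $a_i<a+3=a_i$. So $[t,s']$ contains no such member, and $\delta([t,s'])\le2C_i$. This proves (\ref{claim}) with $C_{i+1}=a_{i+1}+1+2C_i$.

A quiet interval contains no full member of ${\cal P}_D$, since such a member has $\delta\ge\kappa_D=1$. Hence $\delta\le2C_D$ on quiet intervals. Finally, divide $[0,1]$ into consecutive intervals with $\delta=2C_D+1$ and a remainder with smaller $\delta$. None of the former is quiet, so each contains its own partition member with $\delta\ge1$.
\end{pf}

Suppose that $g$ is incomplete. Then there is a piecewise smooth curve $\gamma:(0,1]\to\Omega$ of finite length $L$ with no limit in $\Omega$ as $t\to0$. Normalise $\tau_\Pi$ so that $|\tau_\Pi(q)|=d(q,\Pi)$. For an interval $I$ let $L(I)$ be the length of $\gamma$ on $I$, and put
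\[
\lambda_\Pi(I)=\int_I\frac{|d\tau_\Pi(\dot\gamma)|}{|\tau_\Pi(\gamma)|}\,dt~.
\]
Minkowski's inequality gives
\begin{equation}\label{mink}
\Big(\int\lambda_\Pi(I)^2d\mu\Big)^{1/2}\le L(I)~.
\end{equation}
So $\lambda_\Pi((0,1])$ is finite for $\mu$-almost every $\Pi$. For these $\Pi$ the function $|\tau_\Pi(\gamma)|$ is bounded, and hence $\int|N_\Pi\dot\gamma|\,dt<\infty$. They are dense in $\supp\mu$, so by (ii) finitely many of them have no common null vector with $g_0$. Thus $\gamma$ has finite Euclidean length and tends to a point $\gamma(0)=p$, necessarily in $E$.

The functions $\tau=\sum a_iq^i-c$ form a real vector space of dimension $D=4n+4$. On it put $|\tau|_*^2=\sum|a_i|^2+|\tau(p)|^2$ and, for small $\varepsilon>0$,
\[
\|\tau\|_t=\max\Big(\varepsilon|\tau|_*~,\ \max_{s\le t}|\tau(\gamma(s))|\Big)~.
\]
Apply Lemma \ref{clocks}, and write $\delta_\Pi$ for $\delta_{\tau_\Pi}$. Integrating the derivative of $\log|\tau_\Pi(\gamma)|$ shows that $\delta_\Pi(I)\le\lambda_\Pi(I)$. By (\ref{mink}), the sets $A_I=\{\Pi\in\supp\mu:\delta_\Pi(I)\ge1\}$ satisfy $\mu(A_I)^{1/2}\le L(I)$.

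Let $Z=\sum_i\sum_{I\in{\cal P}_i}1_{A_I}$. The triangle inequality in the Lorentz space $L^{2,1}(\mu)$ \cite{Lor} gives
\begin{equation}\label{lor}
\int_0^\infty\mu\{Z\ge s\}^{1/2}ds\le\sum_i\sum_{I\in{\cal P}_i}\mu(A_I)^{1/2}\le DL~.
\end{equation}
Let $b=d(\gamma(1),E)>0$. If $\Pi\in\supp\mu$, $d(p,\Pi)<r$ and $2\varepsilon\le r\le1$, then $\|\tau_\Pi\|_0\le r$ and $\|\tau_\Pi\|_1\ge b$. Lemma \ref{clocks} gives $Z(\Pi)\ge C^{-1}\log(b/r)-1$. With $r_0=\min(1,be^{-C})$, (\ref{lor}) therefore implies
\[
\int_{2\varepsilon}^{r_0}\mu(p,r)^{1/2}\frac{dr}{r}\le CDL~.
\]
The bound is independent of $\varepsilon$, which contradicts (iii). This completes the proof of Theorem \ref{main}.

\section{Special geometries}

We shall use a probe line. Fix $\Pi_0\in\supp\mu$ and put $k=\mu(\{\Pi_0\})\ge0$. By Fubini's theorem there is a point $p\in\Pi_0$ such that the other hyperplanes through $p$ have $\mu$-measure zero. Take a line $q=p+vc$, $c\in\bH$, through a point of $\Omega$. No hyperplane in $\supp\mu$ contains it. On this line
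\begin{equation}\label{line}
h(c):=g(v)=g_0(v)+\int\frac{d\nu(c')}{|c-c'|^2}~,\qquad 0\in\supp\nu~,\qquad\nu(\{0\})=k~,
\end{equation}
where $\nu$ is the image of $\mu$ under intersection with the line. The part of the line in $\Omega$ is itself a complete target with $n=1$. By (\ref{dim}), almost every sphere $|c|=r$ therefore misses $E$.

\subsection{Quantised flux}

The Wess--Zumino term is defined in the quantum theory only if the flux is quantised. For $\alpha'=1$ this means that the periods of $H$ lie in $4\pi^2\mathbb{Z}$.

\begin{corollary}
The complete, simply connected off-shell targets with quantised flux are exactly the positive definite metrics
\[
g=g_0+\sum_jk_j\frac{|d\tau_j|^2}{|\tau_j|^2}~,\qquad\sum_j\frac{k_j}{(1+d(0,\Pi_j))^2}<\infty~,
\]
with $g_0\ge0$ and positive integers $k_j$, on the complement of a locally finite family of hyperplanes $\Pi_j$.
\end{corollary}

\begin{pf}
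The flux through the sphere $|c|=r$ is $\pm4\pi^2\nu\{|c|<r\}$. If the flux is quantised, then $\nu\{|c|<r\}$ is a positive integer for almost every $r$, and so is its limit $k$. Thus every point of $\supp\mu$ is an atom of positive integer mass, and the family is locally finite.

Conversely, such a pair is admissible. A three-cycle lies in a ball, and hyperplanes that miss the ball contribute exact forms to $H$ there. Each of the finitely many others contributes an integer multiple of $4\pi^2k_j$ to the period.
\end{pf}

\subsection{Compact targets}

\begin{corollary}
The universal cover of a compact off-shell target is $\bH^{n-l}\times(\bH\setminus\{0\})^l$ for some $0\le l\le n$, with the product metric
\[
g=|dz|^2+\sum_{j=1}^lk_j\frac{|d\tau_j|^2}{|\tau_j|^2}~,\qquad k_j>0~.
\]
\end{corollary}

\begin{pf}
By uniqueness, the deck group $\Gamma$ preserves $g_0$ and $\mu$. Choose a compact $S\subset\Omega$ with $\Gamma S=\Omega$. The function
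\[
\eta(q,\Pi)=\max_{w\ne0}\frac{|d\tau_\Pi(w)|^2}{|\tau_\Pi(q)|^2\,g_q(w)}
\]
is continuous and $\Gamma$-invariant on $\Omega\times\supp\mu$. It tends to zero as $\Pi\to\infty$, uniformly for $q\in S$. Hence $\eta\le C$.

On the probe line, $\eta(q,\Pi_0)\ge1/(|c|^2h(c))$. By (\ref{line}), the mean of $|c|^2h$ over $|c|=r$ is
\[
r^2g_0(v)+\int\min(1,r^2/|c'|^2)\,d\nu(c')~,
\]
which tends to $k$ as $r\to0$. It follows that $k\ge1/C$ and $\sup_q\eta(q,\Pi_0)\ge1/k$. As $\Pi_0$ was arbitrary, $\supp\mu$ is locally finite.

The supremum equals that of $\eta$ over $S\times\Gamma\Pi_0$, so it is attained. For some $q\in\Omega$ and $w\ne0$ we thus have $g_q(w)\le k|d\tau_{\Pi_0}(w)|^2/|\tau_{\Pi_0}(q)|^2$. All other terms of (\ref{metric}) must vanish on $w$.

We have found, for each hyperplane $\Pi_j$ of $\supp\mu$, a vector $w_j$ that is transverse to $\Pi_j$, parallel to all the others and null for $g_0$. The $w_j$ are linearly independent, so there are $l\le n$ of them. Complete the $\tau_j$ to affine coordinates by linear functions $z$ that vanish on all $w_j$. Then $g_0$ is a form in $dz$ alone, and it is positive definite in these variables by (ii).
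\end{pf}

All these covers occur, as shown by $T^{4(n-l)}\times(S^1\times S^3)^l$.

\subsection{$(4,2)$ and $(4,4)$ models}

The $(4,2)$ and $(4,4)$ multiplets of \cite{HL1}, \cite{GHR} carry additional constant complex structures that commute with the $J^{(A)}$. In suitable coordinates these are left multiplication by $i$, and by $i,j,k$, respectively. The metric must be invariant under them, and their torsion must be $-H$.

\begin{corollary}
A space $(\Omega,g)$ of Theorem \ref{main} has this $(4,2)$, respectively $(4,4)$, supersymmetry if and only if $g_0$ is invariant under the additional complex structures and every $\Pi\in\supp\mu$ has an equation $\sum a_iq^i=c$ with complex, respectively real, coefficients $a_i$.
\end{corollary}

\begin{pf}
If $g(iw)=g(w)$ for all $w$, then $|N(iw)|=|Nw|$ almost everywhere by (\ref{rank}). So $\ker N_\Pi$ is invariant under $i$ for all $\Pi\in\supp\mu$. Normalise one coefficient of $\tau_\Pi$ to $1$. Invariance then says that all coefficients commute with $i$. The same argument applies to $j$ and $k$, and invariance of $g_0$ follows by subtraction.

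The converse is the observation of \cite{PT}. Each $d\tau_\Pi$ commutes with the left multiplications in question, and on $\bR\times S^3$ these have torsion $-H$.
\end{pf}

The results are collected in Table 1.

\begin{table}[!h]
\centering
\begin{tabular}{|l|l|}
\hline
Complete target & Sources on the universal cover\\
\hline
$(4,1)$ & Any admissible measure on hyperplanes\\
$(4,2)$ & Hyperplanes with complex coefficients\\
$(4,4)$ & Hyperplanes with real coefficients\\
Quantised flux & Locally finite arrangement, integer charges\\
Compact & At most $n$ independent hyperplanes, product metric\\
\hline
\end{tabular}
\caption{}
\end{table}

\section{Closing comments}

The off-shell $(4,1)$ multiplet allows free functions locally, but completeness leaves only a constant form and a measure on hyperplanes. With quantised flux this reduces further to a weighted arrangement, as in toric hyperk\"ahler geometry, although no isometry has been assumed.

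The theorem applies equally to the base of the classical off-shell $(4,0)$ model of \cite{HL2}, which obeys the same equations. We have not classified the bundles over it, nor considered the anomaly correction to $dH=0$. Strong HKT manifolds with curved Obata connection, such as $SU(3)$, are not targets of this multiplet and are not covered by the argument.

\end{document}
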